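\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=14cm,textheight=22cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\heading}[1]{\par\vskip 4mm\stepcounter{section}%
\centerline{\bf\thesection. #1}\nopagebreak\vskip 2mm}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE\bf A short proof of the ringing effect for}
\vskip 1mm
\centerline{\LARGE\bf periodic solutions to dispersive equations}
\vskip 6mm

\noindent{\small McLaughlin and Pitt showed that periodic solutions to linear dispersive equations ring near the jumps of their initial data, as time tends to zero subject to certain Diophantine conditions. We give a short proof of their theorem, based on Weyl's inequality and one elementary comparison of a sum with an integral. A single argument covers rational and irrational times, and equations of even and odd order. It needs no Diophantine condition, and gives a smaller error term.}

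\vskip 2mm
\centerline{\small\bf Keywords: ringing effect; dispersive equations; Weyl's inequality; continued fractions}
\vskip 2mm
\hrule
\vskip 2mm

\heading{Introduction}

Let $n\ge2$ and $0<\gamma<1/2$, and write $e(\xi)=e^{2\pi i\xi}$. We study the solution to
\[
\partial_x^nU=(2\pi i)^{n-1}\partial_tU
\]
which has period $1$ in $x$, and whose initial value on $[-1/2,1/2]$ is $1$ for $|x|<\gamma$, $1/2$ for $|x|=\gamma$, and $0$ otherwise. It is given by the Fourier series
\begin{equation}\label{U}
U(t,x)=2\gamma+\lim_{B\to\infty}\sum_{0<|k|\le B}\frac{\sin2\pi\gamma k}{\pi k}\,e(tk^n+xk).
\end{equation}

The corresponding problem on the whole line is well understood (see DiFranco \& McLaughlin 2005, and Biondini \& Trogdon 2017). There a jump is replaced, on the scale $t^{1/n}$, by the oscillating profile
\[
\Phi(s)=\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{-\infty}^{\infty}e(y^n+sy)\frac{dy}{y}
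=\begin{cases}
\displaystyle\frac1{2\pi}\int_{-\infty}^{\infty}e(y^n)\sin2\pi sy\,\frac{dy}{y}&\text{for even $n$,}\\[4mm]
\displaystyle\frac1{2\pi}\int_{-\infty}^{\infty}\sin2\pi(y^n+sy)\,\frac{dy}{y}&\text{for odd $n$.}
\end{cases}
\]
The periodic solution is much less regular. It is a step function at rational times and continuous at irrational ones (see Oskolkov 1992, Berry \& Klein 1996 and Olver 2010). The main result of McLaughlin \& Pitt 2011, their Theorem 1.5, is that the same profile nevertheless appears as $t\to0^+$ through suitable times. To state it, fix $m\ge2$ and $0<\Delta<1$, with $\Delta<1/2$ if $n=2$, and fix $\alpha$ with $1/(n-\Delta)<\alpha<1/(n-1)$.

\medskip
{\bf Definition 1.1.} {\it A rational time $t=u/q$ is admissible if $t\le mq^{-1/(\alpha(n-\Delta))}$. An irrational time $t$ is admissible if every $M\ge mt^{-\alpha}$ admits a reduced fraction $u/q$ with $|t-u/q|<q^{-2}$ and $M^\Delta<q\le M^{n-\Delta}$.}

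\medskip
{\bf Theorem 1.2} (McLaughlin \& Pitt). {\it Let $\varepsilon>0$ and $S>0$, and let $t\to0^+$ through admissible times. The following hold with implied constants independent of $t$, $x$ and $s$.

\noindent{\rm 1.} If $|x|\le1/2$ and $x\ne\pm\gamma$, then once $t$ is so small that $t^{1-\alpha(n-1)}\le\big||x|-\gamma\big|$,
\[
U(t,x)=U(0,x)+O\left(t^{\alpha\Delta/2^{n-1}-\varepsilon}+t^\alpha|x^2-\gamma^2|^{-1}\right).
\]
{\rm 2.} If $|s|\le S$, then
\[
U\left(t,\pm\gamma+st^{1/n}\right)=\frac12\mp\Phi(s)+O\left(t^{\alpha\Delta/2^{n-1}-\varepsilon}+t^{\alpha n-1}\right).
\]}

This wording differs from the printed one in two places. First, the printed integral for odd $n$ contains a stray factor $e(y^n)$, which is absent from the formula derived in their section 7. Second, we have made explicit how small $t$ must be in Part 1; their section 7 assumes the same inequality with an extra factor $n2^n$ on the left. Some such condition is necessary. Without it, Part 1 at $x=\gamma+st^{1/n}$ and Part 2 would together give $\Phi(s)=1/2$ for all $s>0$, whereas $\Phi$ is continuous and $\Phi(0)$ is $0$ or $1/(2n)$.

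We will obtain Theorem 1.2 from a single formula, valid for all $x$ and all small $t$. Let $\langle x\rangle$ be the representative of $x$ modulo $1$ in $(-1/2,1/2]$, and put
\[
R(s)=\Phi(s)-\tfrac12\sgn s,\qquad \delta_n=\frac1{(n-1)2^{n-1}}.
\]

{\bf Theorem 1.3.} {\it Let $0<\delta<\delta_n$ and $0<t\le(8n)^{-n}$. Then for every real $x$ the limit in \eqref{U} exists, and
\begin{equation}\label{main}
U(t,x)=U(0,x)+R\left(\langle x+\gamma\rangle t^{-1/n}\right)-R\left(\langle x-\gamma\rangle t^{-1/n}\right)+O(t^\delta),
\end{equation}
where the implied constant depends only on $n$ and $\delta$.}

\medskip
The original proof introduces a smooth cutoff, treats the small frequencies by Poisson summation, and gives separate arguments for the large frequencies at irrational and at rational times. The rational case calls for a second smoothing, the explicit solution at rational times, and a square-root bound for complete sums. None of these steps is needed here. We cut the series sharply at points $K_1\le K_2\le\cdots$ determined by the denominators $q_j$ of the convergents to $t$. Below $K_1$ the sum is close to the whole-line integral. The block from $K_j$ to $K_{j+1}$ contributes $O(q_j^{-\delta})$, and since the $q_j$ grow geometrically from $q_1=\lfloor1/t\rfloor$, all the blocks together contribute $O(t^\delta)$.

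The ingredients are not new. Approximating a sum by a complete sum times an integral is the usual major arc step of the circle method. Arkhipov \& Oskolkov 1989 combined it with Vinogradov's estimates to prove that the symmetric sums of $e(P(k))/k$ are uniformly bounded and convergent for real polynomials $P$ of given degree, and our treatment of the large frequencies is a one-coefficient version of their strategy. Oskolkov 1992, and Oskolkov \& Chakhkiev 2013 for $n=2$, go on to study the local behaviour of these series. As we recall that work, it describes the behaviour near rational points by a complete sum times an oscillatory integral, so we claim no priority for the removal of the Diophantine conditions as such. Cutting a series according to convergents is a device of Seuret \& Ubis 2017, Chamizo, C\'ordoba \& Ubis 2020 and Oganesyan 2021. What we offer is the short route to \eqref{main}, which uses no result from any of these papers.

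We need two lemmas, both proved below. The first is van der Corput's comparison of a sum with an integral (see Titchmarsh 1986, Lemma 4.8), written for a progression. It will serve for both small and large frequencies.

\medskip
{\bf Lemma 1.4.} {\it Let $f(y)=\beta y^n+\theta y$ with $\beta,\theta$ real, let $q\ge1$ and $r$ be integers, and let $J$ be a bounded interval on which $|f'|\le3/(4q)$. If $w$ is continuously differentiable on the closure of $J$, then}
\[
\sum_{\substack{k\in J\\ k\equiv r\ (\mathrm{mod}\ q)}}w(k)e(f(k))=\frac1q\int_Jw(y)e(f(y))\,dy+O\left(\sup_J|w|+\int_J|w'|\right).
\]

For $0\le A\le B\le\infty$ write
\[
H_{A,B}(t,x)=\sum_{A<|k|\le B}\frac{e(tk^n+xk)}{k},\qquad
I_{A,B}(t,x)=\int_{A<|y|\le B}e(ty^n+xy)\frac{dy}{y},
\]
taking symmetric limits at $0$ and $\infty$. In the second lemma, item 2 is a special case of a theorem of Stein \& Wainger 1970, and item 3 is a weak form of the asymptotics in Biondini \& Trogdon 2017.

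\medskip
{\bf Lemma 1.5.} {\it For real $\beta,\theta,s$ the following hold, with constants depending only on $n$.

\noindent{\rm 1.} $I_{A,B}(\beta,\theta)\ll(|\beta|A^n)^{-1/2}$ if $\beta\ne0$ and $A>0$.

\noindent{\rm 2.} $I_{A,B}(\beta,\theta)$ always exists, and is $O(1)$.

\noindent{\rm 3.} $R(s)\ll|s|^{-n/(2n-2)}$ if $s\ne0$.}

\medskip
Besides elementary facts about continued fractions and Fourier series, we quote only two textbook estimates. The first is Weyl's inequality (Vaughan 1997, Lemma 2.4): if $(u,q)=1$ and $|t-u/q|\le q^{-2}$, then for every real $x$, integer $M\ge1$ and $\varepsilon>0$,
\begin{equation}\label{weyl}
\sum_{k=1}^Me(tk^n+xk)\ll_{n,\varepsilon}M^{1+\varepsilon}\left(q^{-1}+M^{-1}+qM^{-n}\right)^{2^{1-n}}.
\end{equation}
The second is the pair of derivative tests (Titchmarsh 1986, Lemmas 4.2 and 4.4): if $f$ is real and smooth on $[a,b]$ and $\lambda>0$, then
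\begin{equation}\label{tests}
\int_a^be(f(y))\,dy\ll
\begin{cases}
\lambda^{-1}&\text{if $f'$ is monotone and $|f'|\ge\lambda$,}\\
\lambda^{-1/2}&\text{if $|f''|\ge\lambda$.}
\end{cases}
\end{equation}

Section 2 contains the proofs of the lemmas. Section 3 bounds the large frequencies, and section 4 evaluates the small ones and proves Theorem 1.3. In section 5 we read off Theorem 1.2. Until then all implied constants depend at most on $n$ and $\delta$.

\heading{Proof of Lemmas 1.4 and 1.5}

For Lemma 1.4, partial summation reduces us to $w=1$, and after cutting $J$ at $0$ we may suppose that $f'$ is monotone. Put $g(z)=f(qz+r)$, so that $g'$ is monotone and $|g'|\le3/4$ on the corresponding interval. We follow Zygmund 1959, Chapter V, \S4. By Euler's summation formula, the sum and the integral in the lemma differ by $O(1)+\int\psi(z)\,d\,e(g(z))$, where $\psi(z)=z-\lfloor z\rfloor-1/2$. Inserting the boundedly convergent Fourier series of $\psi$ gives
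\[
\int\psi(z)\,d\,e(g(z))=-\sum_{h\ne0}\frac1{2\pi ih}\int\frac{g'(z)}{g'(z)+h}\,d\,e(g(z)+hz).
\]
The function $g'/(g'+h)$ is monotone and at most $3/|h|$ in size. Integration by parts therefore bounds the $h$th term by $O(h^{-2})$, and Lemma 1.4 follows.

We turn to Lemma 1.5. For $|y|\ge A$ the second derivative of $\beta y^n+\theta y$ is at least $|\beta|A^{n-2}$ in size. By \eqref{tests}, the integral of $e(\beta y^n+\theta y)$ over any interval in this range is $O((|\beta|A^{n-2})^{-1/2})$. Integrating by parts against $1/y$ gives item 1, and with it convergence at infinity.

If $\beta=0$, item 2 is the convergence and boundedness of the sine integral. Otherwise cut the range at $|y|=|\beta|^{-1/n}$. The outer part is $O(1)$ by item 1. In the inner part we may replace $e(\beta y^n)$ by $1$ at a cost of $O(1)$, which returns us to the case $\beta=0$.

In item 3 we may assume $|s|\ge2n$, by item 2. Put $Y=(|s|/2n)^{1/(n-1)}\ge1$. Since
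\[
W(y)=\frac{e(y^n)-1}{y}
\]
is smooth, integration by parts gives
\[
I_{0,1}(1,s)=I_{0,1}(0,s)+\int_{-1}^1W(y)e(sy)\,dy=\pi i\sgn s+O(|s|^{-1}).
\]
For $1\le|y|\le Y$ we have $|ny^{n-1}+s|\ge|s|/2$, so $I_{1,Y}(1,s)\ll|s|^{-1}$ by \eqref{tests} and integration by parts. Finally $I_{Y,\infty}(1,s)\ll Y^{-n/2}$ by item 1. The three pieces add up to $2\pi i\Phi(s)$, and $n/(2n-2)\le1$, so item 3 follows.

\heading{A bound for the large frequencies at all times}

We first estimate one block. Let $t=u/q+\beta$ with $(u,q)=1$ and $|\beta|\le q^{-2}$. We claim that, uniformly in $x$,
\begin{equation}\label{block}
H_{A,B}(t,x)\ll q^{-\delta}\quad\text{if}\quad\left(\frac q{4n}\right)^{1/(n-1)}\le A\le B<\infty\quad\text{and}\quad n|\beta|B^{n-1}\le\frac1{4q}.
\end{equation}
Cutting the range at $q^2$, we may assume that $B\le q^2$ or that $A\ge q^2$.

Put $\delta'=(\delta+\delta_n)/2$. If $q^{1/(n-1)}\ll M\le q^2$, then each of $q^{-1}$, $M^{-1}$ and $qM^{-n}$ is $O(q^{-1/(n-1)})$. Hence \eqref{weyl}, with $2\varepsilon=\delta_n-\delta'$, gives
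\begin{equation}\label{short}
\sum_{1\le k\le y}e(tk^n+xk)\ll yq^{-\delta'}\qquad\text{for }\left(\frac q{4n}\right)^{1/(n-1)}\le y\le q^2,
\end{equation}
and the same holds with $-k$ in place of $k$ in the summand. When $B\le q^2$, partial summation now gives $H_{A,B}(t,x)\ll q^{-\delta'}\log2q\ll q^{-\delta}$.

When $A\ge q^2$, write $x=v/q+\theta$ with $v$ an integer and $|\theta|\le1/(2q)$. Then
\[
e(tk^n+xk)=e\left(\frac{uk^n+vk}{q}\right)e(f(k)),\qquad f(y)=\beta y^n+\theta y.
\]
The first factor depends only on $k$ modulo $q$, and $|f'|\le3/(4q)$ on $[-B,B]$. Applying Lemma 1.4 to each residue class, with $w(y)=1/y$ on $(A,B]$ and on $[-B,-A)$, we find
\begin{equation}\label{major}
H_{A,B}(t,x)=G\,I_{A,B}(\beta,\theta)+O\left(\frac qA\right),\qquad G=\frac1q\sum_{r=1}^qe\left(\frac{ur^n+vr}{q}\right).
\end{equation}
Here $G\ll q^{-\delta'}$, by \eqref{short} at the point $(u/q,v/q)$ with $y=q$. The integral is $O(1)$ by Lemma 1.5, and $q/A\le1/q$. This proves \eqref{block}.

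Now let $0<t\le(8n)^{-n}$, and let $u_j/q_j$, $j\ge1$, be the convergents to $t$ after $0/1$. If $t$ is rational the sequence ends with $u_l/q_l=t$, and we put $q_{l+1}=\infty$. These are reduced fractions, and (see Hardy \& Wright 1979, Chapter X)
\[
q_1=\lfloor1/t\rfloor,\qquad q_{j+1}\ge q_j,\qquad q_{j+2}\ge2q_j,\qquad\left|t-\frac{u_j}{q_j}\right|\le\frac1{q_jq_{j+1}}.
\]
Put $K_j=(q_j/4n)^{1/(n-1)}$. The last inequality shows that \eqref{block} applies with $u/q=u_j/q_j$ to every finite range with $K_j\le A\le B\le K_{j+1}$. Adding the blocks,
\[
H_{A,B}(t,x)\ll\sum_{i\ge j}q_i^{-\delta}\ll q_j^{-\delta}\qquad\text{whenever }K_j\le A\le B<\infty.
\]
Moreover $H_{A,B}(t,x)\to0$ as $A,B\to\infty$. This follows from the last bound if $t$ is irrational, and from \eqref{major} with $\beta=0$ if $t$ is rational. Thus the series converges, and with $K=K_1$ we have
\begin{equation}\label{large}
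H_{K,\infty}(t,x)\ll t^\delta.
\end{equation}

\heading{The small frequencies and proof of Theorem 1.3}

Suppose $|x|\le1/2$, and write $D_{A,B}=H_{A,B}-I_{A,B}$. We will show that $D_{0,\infty}$ changes by $O(t^\delta)$ between time $0$ and time $t$. Put $L=t^{-1/n}$. Since $1/(2t)\le q_1\le1/t$ and $t\le(8n)^{-n}$, we have
\[
L\le(8nt)^{-1/(n-1)}\le K,\qquad ntK^{n-1}\le1/4.
\]
Lemma 1.4 with $q=1$ therefore applies to the phase $ty^n+xy$ on $[-K,K]$, and to the phase $xy$ on any bounded interval. With $w(y)=1/y$ it gives
\[
D_{L,K}(t,x)\ll L^{-1},\qquad D_{L,\infty}(0,x)\ll L^{-1}.
\]
With $w(y)=(e(ty^n)-1)/y=L^{-1}W(y/L)$, which vanishes at $0$, it gives
\[
D_{0,L}(t,x)-D_{0,L}(0,x)=\sum_{|k|\le L}w(k)e(xk)-\int_{-L}^Lw(y)e(xy)\,dy\ll L^{-1}.
\]
Lastly, by \eqref{large} and item 1 of Lemma 1.5,
\[
D_{K,\infty}(t,x)\ll t^\delta+(tK^n)^{-1/2}\ll t^\delta+t^{1/(2n-2)}.
\]
As $\delta<1/(2n-2)\le1/n$, these four bounds combine to give
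\[
D_{0,\infty}(t,x)-D_{0,\infty}(0,x)\ll t^\delta.
\]
A change of variable shows that $I_{0,\infty}(t,x)=2\pi i\Phi(xt^{-1/n})$, while $I_{0,\infty}(0,x)=\pi i\sgn x$. Since $H_{0,\infty}$ has period $1$ in $x$, we conclude that for every real $x$
\[
H_{0,\infty}(t,x)-H_{0,\infty}(0,x)=2\pi iR\left(\langle x\rangle t^{-1/n}\right)+O(t^\delta).
\]
Theorem 1.3 follows on writing \eqref{U} as
\[
U(t,x)=2\gamma+\frac1{2\pi i}\left\{H_{0,\infty}(t,x+\gamma)-H_{0,\infty}(t,x-\gamma)\right\}.
\]

\heading{Proof of Theorem 1.2}

Take $\delta=\alpha\Delta/2^{n-1}$, which is less than $\delta_n$ because $\alpha\Delta<1/(n-1)$. We show that both parts hold with error $O(t^\delta)$, whether or not $t$ is admissible.

For Part 1, the distance from $x$ to the nearest jump is $d=\big||x|-\gamma\big|$, so $|\langle x\pm\gamma\rangle|\ge d$. By \eqref{main} and item 3 of Lemma 1.5,
\[
U(t,x)-U(0,x)\ll t^\delta+\left(t/d^n\right)^{1/(2n-2)}.
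\]
If $d\ge t^{1-\alpha(n-1)}$, the last term is at most $t^{(\alpha n-1)/2}$. This is at most $t^\delta$, since $\alpha n-1>\alpha\Delta$.

For Part 2, let $x=\pm\gamma+st^{1/n}$, with $t$ so small that $St^{1/n}<c=\min(\gamma,1/2-\gamma)$. Then
\[
U(0,x)=\tfrac12\mp\tfrac12\sgn s,\qquad\langle x\mp\gamma\rangle=st^{1/n},\qquad|\langle x\pm\gamma\rangle|\ge c.
\]
The more distant jump contributes $O_\gamma(t^{1/(2n-2)})$ to \eqref{main}, again by item 3 of Lemma 1.5. Hence
\[
U(t,x)=\tfrac12\mp\tfrac12\sgn s\mp R(s)+O_\gamma(t^\delta)=\tfrac12\mp\Phi(s)+O_\gamma(t^\delta),
\]
and the proof is complete.

\vskip 6mm
\centerline{\bf References}
\vskip 2mm
{\parindent=0pt\parskip=2mm

Arkhipov, G. I. \& Oskolkov, K. I. 1989, On a special trigonometric series and its applications, {\it Math. USSR Sbornik} {\bf 62}, 145--155.

Berry, M. V. \& Klein, S. 1996, Integer, fractional and fractal Talbot effects, {\it J. Modern Optics} {\bf 43}, 2139--2164.

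Biondini, G. \& Trogdon, T. 2017, Gibbs phenomenon for dispersive PDEs on the line, {\it SIAM J. Appl. Math.} {\bf 77}, 813--837.

Chamizo, F., C\'ordoba, A. \& Ubis, A. 2020, Fourier series in BMO with number theoretical implications, {\it Math. Ann.} {\bf 376}, 457--473.

DiFranco, J. C. \& McLaughlin, K. T.-R. 2005, A nonlinear Gibbs-type phenomenon for the defocusing nonlinear Schr\"odinger equation, {\it Int. Math. Res. Pap.} {\bf 8}, 403--459.

Hardy, G. H. \& Wright, E. M. 1979, {\it An introduction to the theory of numbers}, 5th edition, OUP.

McLaughlin, K. D. T.-R. \& Pitt, N. J. E. 2011, On ringing effects near jump discontinuities for periodic solutions to dispersive partial differential equations, arXiv:1107.1571.

Oganesyan, K. 2021, John--Nirenberg inequality for Riemann type series, arXiv:2106.15607.

Olver, P. J. 2010, Dispersive quantization, {\it Amer. Math. Monthly} {\bf 117}, 599--610.

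Oskolkov, K. I. 1992, A class of I. M. Vinogradov's series and its applications in harmonic analysis, in {\it Progress in Approximation Theory}, Springer Series in Computational Mathematics 19, Springer.

Oskolkov, K. I. \& Chakhkiev, M. A. 2013, Traces of the discrete Hilbert transform with quadratic phase, {\it Proc. Steklov Inst. Math.} {\bf 280}, 248--262.

Seuret, S. \& Ubis, A. 2017, Local $L^2$-regularity of Riemann's Fourier series, {\it Ann. Inst. Fourier} {\bf 67}; arXiv:1405.0810.

Stein, E. M. \& Wainger, S. 1970, The estimation of an integral arising in multiplier transformations, {\it Studia Math.} {\bf 35}, 101--104.

Titchmarsh, E. C. 1986, {\it The theory of the Riemann zeta-function}, 2nd edition, OUP.

Vaughan, R. C. 1997, {\it The Hardy--Littlewood method}, 2nd edition, CUP.

Zygmund, A. 1959, {\it Trigonometric series}, vol.~I, 2nd edition, CUP.
\par}

\end{document}
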